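\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate,1]{leftmargin=.4in,label=(\roman*)}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{crl}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\al}{\alpha}
\nc{\be}{\beta}
\nc{\ga}{\gamma}
\nc{\la}{\lambda}
\nc{\La}{\Lambda}
\nc{\si}{\sigma}
\nc{\om}{\omega}
\nc{\Z}{\mathbb{Z}}
\nc{\C}{\mathbb{C}}
\nc{\PP}{\mathbb{P}^1}
\nc{\ee}{\mathbf{e}}
\nc{\cA}{\mathcal{A}}
\nc{\cC}{\mathcal{C}}
\nc{\cE}{\mathcal{E}}
\nc{\cK}{\mathcal{K}}
\nc{\cO}{\mathcal{O}}
\nc{\cT}{\mathcal{T}}
\nc{\cV}{\mathcal{V}}
\nc{\End}{\operatorname{End}}
\nc{\sEnd}{\mathop{\mathcal{E}\mathit{nd}}}
\nc{\sHom}{\mathop{\mathcal{H}\mathit{om}}}
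\nc{\GL}{\mathrm{GL}}
\nc{\tr}{\operatorname{tr}}
\nc{\id}{\mathrm{id}}
\nc{\ot}{\otimes}
\nc{\qu}{\quad}
\nc{\qq}{\qquad}
\nc{\wh}{\widehat}
\nc{\pr}[2]{\langle #1,#2\rangle}
\nc{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}

\title{Solutions of the elliptic $\Z_N$ reflection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all meromorphic solutions of the reflection equation for Belavin's elliptic $R$-matrix, for every $N$ and every primitive $N$-th root of unity. They form finitely many families, labelled by classes of exceptional parabolic bundles on the projective line, for which we give a finite numerical test. For the root $e^{2\pi i/N}$ the only families are the four-parameter one of Komori and Hikami and, when $N\ge4$, a new one with $N+1$ parameters.
\end{abstract}

\maketitle

\setlength{\parskip}{1ex}

\section{Introduction}

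Let $R$ be a meromorphic $\End(\C^N\ot\C^N)$-valued function on $\C$ which solves the Yang-Baxter equation
\[
R_{12}(u-v)\,R_{13}(u)\,R_{23}(v)=R_{23}(v)\,R_{13}(u)\,R_{12}(u-v).
\]
Such a function defines an integrable spin chain. By the work of Cherednik \cite{Ch} and Sklyanin \cite{Sk}, one obtains an integrable boundary condition for this chain from each meromorphic $\End(\C^N)$-valued function $K$ on $\C$ which solves the \emph{reflection equation}
\begin{equation}\label{RE}
R(u-v)\,K_1(u)\,R_{21}(u+v)\,K_2(v)=K_2(v)\,R(u+v)\,K_1(u)\,R_{21}(u-v).
\end{equation}

Throughout, $R$ will be Belavin's elliptic $R$-matrix \cite{Be}. It depends on an elliptic curve $E=\C/(\Z+\Z\tau)$, a crossing parameter $\eta$ and a primitive root of unity $e^{2\pi i d/N}$. The usual choice is $d=1$, and for $N=2$ one recovers Baxter's eight-vertex $R$-matrix. We solve \eqref{RE} for all values of these data for which $R$ is defined. We assume nothing about $K$ except that it is meromorphic.

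For $N=2$ the general solution was found in \cite{IK,HSFY}. For $N\ge3$ particular solutions appear in \cite{Hi,Qu}, and Komori and Hikami \cite{KH} constructed a family with four parameters (not counting a scalar factor). This family was recently rederived in \cite{MMZ}, where it is referred to as the most general elliptic solution. As far as we know, complete lists for $N\ge3$ have been obtained only for degenerations of $R$. Two trigonometric limits with $N=3$ were treated by Yamada \cite{Ya} and by Motegi and Yamada \cite{MY}. Regelskis and Vlaar \cite{RV} found all invertible solutions for the standard $R$-matrix of $U_q(\wh{\mathfrak{sl}}_N)$, for every $N$.

As in \cite{RV}, we specialize one spectral parameter in terms of the other and classify solutions up to the symmetries of $R$. In \cite{RV} a solution is a sparse matrix. Here we show that a solution has the form
\[
K(u)=\Psi(u)\,\Psi(-u)^{-1}
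\]
up to a scalar, where the columns of $\Psi$ are sections of a simple vector bundle on $E$. What is left of \eqref{RE} then says that a certain bundle with extra structure on $E/\{\pm1\}=\PP$ has no deformations.

The main results are Theorems \ref{T:all} and \ref{T:one}. The first one holds for every $d$. It says that the solutions form finitely many families, each parametrized by a power $E^m$ of the curve. A family is labelled by a degree and by positive integers $k_1,\dots,k_m$ such that
\begin{equation}\label{Katz}
\sum_{1\le i\le m}k_i(N-k_i)=N^2-1,
\end{equation}
subject to finitely many explicit inequalities. Note that \eqref{Katz} is Katz's rigidity condition \cite{Ka} for $m$ matrices with two eigenvalues each. The second theorem solves the inequalities for $d=1$ and lists the solutions in terms of theta functions. It shows that the Komori-Hikami family, completed by its limits, contains all solutions if $N\le3$, and that for each $N\ge4$ there is exactly one further family. This family has $N+1$ essential parameters and appears to be new.

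To illustrate, let $N=4$ and $d=1$. Fix $\zeta\in\C$ and put
\[
\Theta(u)=\begin{pmatrix}
t_0&t_{16}&t_{12}&t_8&t_4\\
t_5&t_1&t_{17}&t_{13}&t_9\\
t_{10}&t_6&t_2&t_{18}&t_{14}\\
t_{15}&t_{11}&t_7&t_3&t_{19}
\end{pmatrix},\qq
t_j=\sum_{n\in j+20\Z}\exp\Big(2\pi i\Big(\frac{n^2\tau}{40}+\frac{n(u+\zeta)}4\Big)\Big).
\]
The new solutions are $K(u)=\Theta(u)S\,\big(\Theta(-u)S\big)^{-1}$, where $S$ is any constant $5\times4$ matrix of rank $4$. The five parameters are $\zeta$ and the image of $S$, a hyperplane in $\C^5$.

Several ingredients come from earlier work. The relation between Belavin's $R$-matrix and simple bundles on $E$ is well known, see \cite{Po}. Reading the reflection equation as a linear intertwining condition is familiar from \cite{DM}. The factorization by Hilbert's Theorem 90 and the choice of a maximal bundle on $\PP$ were used by Rains \cite[Sec.~2]{Ra} for symmetric elliptic difference equations. The parabolic bundles that occur below are the exceptional bundles on weighted projective lines of type $(2,\dots,2)$. These are known to be stable and to have coprime rank and degree, see \cite{Me,PR}. Our numerical test for them is modelled on the description of exceptional bundles on the plane by Dr\'ezet and Le Potier \cite{DLP}.

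Section \ref{sec:2} recalls the $R$-matrix, the bundles attached to it and its symmetries. In Section \ref{sec:3} we separate the variables in \eqref{RE} and prove the two theorems. The twisted reflection equation is not considered.

\section{The Belavin $R$-matrix and its symmetries}\label{sec:2}

\subsection{Definitions and Preliminaries}

Fix coprime integers $0<d<N$ and $\tau\in\C$ with $\operatorname{Im}\tau>0$. We write $\La=\Z+\Z\tau$, $E=\C/\La$, $\ee(x)=e^{2\pi i x}$ and $\om=\ee(d/N)$. A point of $E$ and a lift of it to $\C$ are denoted by the same letter. A statement holds for \emph{generic} $u$ if it holds outside a countable subset of $\C$. Let $\theta$ be the odd Jacobi theta function. It has simple zeros on $\La$, no other zeros, and
\[
\theta(u+1)=-\theta(u),\qq \theta(u+\tau)=-\ee(-u-\tfrac\tau2)\,\theta(u).
\]

Let $\{e_j\}_{j\in\Z/N\Z}$ be the standard basis of $\C^N$ and $P$ the flip of $\C^N\ot\C^N$. Define
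\[
g\,e_j=\om^je_j,\qq h\,e_j=e_{j-1},\qq J\,e_j=e_{-j},\qq T_\ga=g^ah^b\qu\text{for }\ga=a+b\tau\in\La .
\]
Then $hg=\om gh$, $T_\ga T_\delta\in\C^\times T_{\ga+\delta}$ and $JT_\ga J=T_{-\ga}$. The matrices $T_\ga$ with $\ga\in\La/N\La$ form a basis of $\End(\C^N)$, and $\sum_\ga T_\ga^{-1}\ot T_\ga=NP$. For $\eta\in\C$ with $N\eta\notin\La$ the \emph{Belavin $R$-matrix} is
\begin{equation}\label{R}
R(u)=R^\eta(u)=\frac1N\sum_{\ga=a+b\tau\in\La/N\La}\ee\big(\tfrac{bdu}N\big)\,
\frac{\theta'(0)\,\theta(u+\eta+\frac{d\ga}N)}{\theta(u)\,\theta(\eta+\frac{d\ga}N)}\;T_\ga^{-1}\ot T_\ga .
\end{equation}
It commutes with every $T_\ga\ot T_\ga$ and satisfies $R_{21}=J_1J_2RJ_1J_2$. Some authors write $R_{21}$ for our $R$, which replaces a solution $K$ by $JKJ$.

\begin{lemma}\label{L:R}
(i) The poles of $R$ are simple and lie in $\La$, the residue at $0$ is $P$, and for $\ga=a+b\tau\in\La$
\begin{equation}\label{Rper}
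R(u+\ga)=\ee(-b\eta)\,(T_\ga)_1R(u)(T_\ga)_1^{-1}=\ee(-b\eta)\,(T_\ga)_2^{-1}R(u)(T_\ga)_2 .
\end{equation}
(ii) For generic $u$ the map $\End(\C^N)^*\to\End(\C^N)$, $\la\mapsto(\la\ot\id)(R(u)P)$, is bijective.
\end{lemma}

\begin{proof}
The shifts of $u$ by $1$ and $\tau$ multiply the coefficient of $T_\ga^{-1}\ot T_\ga$ in \eqref{R} by $\om^b$ and $\ee(-\eta)\om^{-a}$, respectively. Conjugation by $g$ and $h$ multiplies $T_\ga^{-1}$ by $\om^b$ and $\om^{-a}$. This gives \eqref{Rper}, and the rest of (i) is clear.

Since $R(u)P$ commutes with $g\ot g$ and $h\ot h$, it equals $\sum_\ga c_\ga(u)\,T_\ga\ot T_\ga^{-1}$ for some meromorphic functions $c_\ga$. By (i) its residue at $u=\ga$ is a nonzero multiple of $T_\ga\ot T_\ga^{-1}$. So no $c_\ga$ vanishes identically, and (ii) follows.
\end{proof}

\subsection{Symmetries}

The symmetries $T_\ga$ of $R$ have the following description.

\begin{lemma}\label{L:Z}
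Let $c\in\C$ and consider the entire $\End(\C^N)$-valued functions $Z$ such that
\[
Z(u+1)=gZ(u)g^{-1},\qq Z(u+\tau)=\ee(-c)\,hZ(u)h^{-1}.
\]
If $Nc\notin\La$, then $Z=0$. If $Nc\in\La$, they are the constant multiples of one function $z(u)T_\delta$, where $z$ has no zeros. For $c=0$ this function is $I$.
\end{lemma}

\begin{proof}
Let $z_\delta$ be the coefficient of $T_\delta$ in $Z$, where $\delta=a+b\tau$. The conditions say that $f(u)=\ee(bdu/N)z_\delta(u)$ has period $1$ and satisfies $f(u+\tau)=\ee(d\delta/N-c)f(u)$. By Fourier expansion, $f$ can be nonzero precisely when $d\delta/N-c\in\La$, and it is then a multiple of a single exponential. This happens for exactly one $\delta\in\La/N\La$ if $Nc\in\La$, and for none otherwise.
\end{proof}

We call a meromorphic $\End(\C^N)$-valued function $X$ \emph{automorphic} if $X(u+\ga)=T_\ga X(u)T_\ga^{-1}$ for all $\ga\in\La$. By Lemma \ref{L:Z}, an entire automorphic function lies in $\C I$.

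For $c\in\C$ and an integer $D\equiv d\bmod N$, let $\cV_{D,c}$ be the vector bundle on $E$ whose sections are the $\C^N$-valued functions $s$ with
\begin{equation}\label{V}
s(u+1)=g\,s(u),\qq s(u+\tau)=\ee\big({-\tfrac{Du}N}-c\big)\,h\,s(u).
\end{equation}
It has rank $N$ and degree $D$. Its meromorphic endomorphisms are the automorphic functions. Hence it is \emph{simple}, that is, its holomorphic endomorphisms are scalars.

We will use two classical facts, see \cite{At,Tu}. A simple bundle on $E$ is stable and is determined up to isomorphism by its rank and determinant. An indecomposable bundle of degree $n$ on $E$ has at most $\max(n,1)$ linearly independent holomorphic sections. The line bundle $\det\cV_{D,c}$ depends only on $Nc$ modulo $\La$ and runs through all line bundles of degree $D$. Therefore every simple bundle of rank $N$ and degree $D$ is isomorphic to some $\cV_{D,c}$, with $c$ in a fixed compact set.

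\section{Solutions of the reflection equation}\label{sec:3}

\subsection{Equivalence of solutions}

By a \emph{solution} we always mean a meromorphic solution of \eqref{RE}.

\begin{lemma}\label{L:K-symm}
Let $K$ be a solution.
\begin{enumerate}
\item The function $f(u)\,T_\ga K(u)T_\ga^{-1}$ is a solution for any $\ga\in\La$ and any nonzero meromorphic scalar function $f$.
\item The function $JK(u)^{\rm t}J$ is a solution of the equation in which $d$ is replaced by $N-d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $R$ and $R_{21}$ commute with $T_\ga\ot T_\ga$. By Lemma \ref{L:Z} with $c=\eta$, the properties in Lemma \ref{L:R}~(i) determine $R$. The transpose $R^{\rm t}$ has these properties with $g^{-1}$ in place of $g$, so it is the $R$-matrix for $N-d$. We obtain (ii) by transposing \eqref{RE} and conjugating with $J_1J_2$.
\end{proof}

\begin{defn}
Two meromorphic $\End(\C^N)$-valued functions are \emph{equivalent} if one is obtained from the other as in Lemma \ref{L:K-symm}~(i).
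\end{defn}

\subsection{Separation of variables}

We first fix $u$ and regard \eqref{RE} as an equation in $v$. This removes the $R$-matrix from the problem.

\begin{lemma}\label{L:sep}
Let $K$ be any meromorphic $\End(\C^N)$-valued function. For generic $u$ and any $Y\in\End(\C^N)$ there is an automorphic function $X=X_{u,Y}$, unique modulo $\C I$, with at most simple poles in $\pm u+\La$, no other poles, and
\begin{equation}\label{res}
\operatorname*{Res}_{v=u}X(v)=K(u)\,Y,\qq \operatorname*{Res}_{v=-u}X(v)=-Y K(u).
\end{equation}
The function $K$ is a solution if and only if
\begin{equation}\label{int}
X(v)\,K(v)=K(v)\,X(-v)
\end{equation}
holds for $X=X_{u,Y}$, for generic $u$ and all $Y$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{L:Z}. For $\la\in\End(\C^N)^*$ put
\[
X(v)=(\la\ot\id)\big(R(u-v)\,K_1(u)\,R_{21}(u+v)\big).
\]
Applying $\la\ot\id$ to \eqref{RE} gives exactly \eqref{int}. When $v$ is shifted by $\ga\in\La$, the two scalar factors coming from \eqref{Rper} cancel, so $X$ is automorphic. The residues of $R(u-v)K_1(u)R_{21}(u+v)$ at $v=u$ and $v=-u$ are
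\[
-PK_1(u)R_{21}(2u)=-K_2(u)\,R(2u)P,\qq R(2u)K_1(u)P=R(2u)P\,K_2(u).
\]
Thus \eqref{res} holds with $Y=-(\la\ot\id)(R(2u)P)$. By Lemma \ref{L:R}~(ii) every $Y$ arises in this way. Finally, \eqref{int} is not affected by adding a multiple of $I$ to $X$.
\end{proof}

\begin{lemma}\label{L:per}
Let $K$ be a nonzero solution. Then $K(u+\ga)$ is a scalar function times $T_\ga K(u)T_\ga$ for each $\ga\in\La$, and $K(u)K(-u)=\rho(u)I$ for a nonzero even function $\rho$.
\end{lemma}

\begin{proof}
Put $K'(u)=T_\ga^{-1}K(u+\ga)T_\ga^{-1}$. The residue of \eqref{int} at $v=u+\ga$ gives $K(u)YK'(u)=K'(u)YK(u)$. Taking for $Y$ the matrix units, we find $K_{ij}K'_{kl}=K'_{ij}K_{kl}$ for all $i,j,k,l$. So $K'$ is proportional to $K$.

The residue of \eqref{int} at $v=-u$ gives $YK(u)K(-u)=K(-u)K(u)Y$ for all $Y$. Hence $K(u)K(-u)=K(-u)K(u)=\rho(u)I$, and $\rho$ is even.

Suppose that $\rho=0$. There is a holomorphic map $v\mapsto L(v)$ from $\C$ to a Grassmannian such that $L(v)$ is the image of $K(v)$ for generic $v$. By the first paragraph $L(v+\ga)=T_\ga L(v)$, and by \eqref{int} the matrix $X_{u,Y}(v)$ preserves $L(v)$. The trace of $X_{u,Y}(v)$ on $L(v)$ is therefore an elliptic function of $v$, with poles at most at $\pm u$. Its residue at $u$ is $\tr(K(u)Y)$. Its residue at $-u$ is zero, because $K(u)$ vanishes on $L(-u)$. The residue theorem gives $\tr(K(u)Y)=0$ for all $Y$, contradicting $K\ne0$.
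\end{proof}

Let $\si$ be the involution $u\mapsto-u$ of $E$ and $\pi:E\to\PP$ the quotient map. Let $F$ be the field of elliptic functions and $F_0$ the subfield of even ones. A \emph{form} of a vector bundle $\cE$ of rank $r$ on $E$ is the $F_0$-span $U$ of an $F$-basis of the space of meromorphic sections of $\cE$. We denote by
\[
\cA(\cE,U)\subset\pi_*\sEnd\cE
\]
the sheaf of endomorphisms which preserve $U$. It is a subbundle of rank $r^2$ in a vector bundle of rank $2r^2$ on $\PP$.

Suppose that $\cE$ is simple of rank $N$ and degree $D\equiv d\bmod N$. Identify $\cE$ with some $\cV_{D,c}$, let $\Psi$ be a matrix whose columns are a basis of $U$, and put
\begin{equation}\label{KEU}
K_{\cE,U}(u)=\Psi(u)\,\Psi(-u)^{-1}.
\end{equation}
This does not depend on the basis. Another identification multiplies $\Psi$ on the left by some $z(u)T_\delta$, by Lemma \ref{L:Z}. So $K_{\cE,U}$ is well defined up to equivalence. Its equivalence class does not change when $\cE$ is twisted by a divisor and $U$ is kept, since multiplication by $\ee(u/2)\theta(u-\xi)$ identifies $\cV_{D,c}(\xi)$ with some $\cV_{D+N,c'}$.

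\begin{lemma}\label{L:H1}
(i) Every nonzero solution is equivalent to some $K_{\cE,U}$.

\noindent (ii) The function $K_{\cE,U}$ is a solution if and only if $H^1(\PP,\cA(\cE,U))=0$.
\end{lemma}

\begin{proof}
(i) Let $K$ be a nonzero solution. Let the columns of $\Phi$ be an $F$-basis of the meromorphic sections of $\cV_{d,0}$, and put $A(u)=\Phi(u)^{-1}K(u)\Phi(-u)$. By Lemma \ref{L:per}, $A$ is invertible and $A(u+\ga)$ is proportional to $A(u)$. Rescale $K$ so that one entry of $A$ equals $1$. Then $A\in\GL_N(F)$ and $A(u)A(-u)\in F_0^\times I$. The norm map $F^\times\to F_0^\times$ is surjective by Tsen's theorem, so after another rescaling $A(u)A(-u)=I$. By Hilbert's Theorem 90, $A(u)=B(u)B(-u)^{-1}$ with $B\in\GL_N(F)$. Now take $\Psi=\Phi B$.

(ii) Write $K=K_{\cE,U}$ and $\cA=\cA(\cE,U)$. An automorphic function $X$ satisfies \eqref{int} if and only if $\Psi^{-1}X\Psi$ is even, that is, if and only if $X$ preserves $U$. Let $u$ be generic and $x=\pi(u)$. Then $H^0(\cA(x))$ consists of the automorphic functions which satisfy \eqref{int} and have at most simple poles, all lying in $\pm u+\La$. The residue at $u$ identifies the fibre of $\cA(x)$ at $x$ with $\End(\C^N)$. Since $\cA$ is a sum of line bundles, the map
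\begin{equation}\label{ev}
\operatorname*{Res}_{v=u}:\;H^0(\cA(x))\to\End(\C^N)
\end{equation}
is surjective if and only if all of them have degree at least $-1$. This is equivalent to $H^1(\cA)=0$.

If $K$ is a solution, the functions $X_{u,Y}$ show that \eqref{ev} is surjective. Conversely, let \eqref{ev} be surjective. Given $Y$, choose $X\in H^0(\cA(x))$ with residue $K(u)Y$ at $u$. Since $X(-v)=K(v)^{-1}X(v)K(v)$, its residue at $-u$ is $-YK(u)$. So $X=X_{u,Y}$ modulo $\C I$, and $K$ is a solution by Lemma \ref{L:sep}.
\end{proof}

\subsection{Arbitrary primitive root of unity}

We now introduce the labels of the solutions. A \emph{class} is a tuple of integers $\al=(r,D;k_1,\dots,k_m)$ with $r\ge1$, $0\le k_i\le r$ and $D\equiv\sum_ik_i\bmod2$. We call $r$ its rank, $D$ its degree and $\mu(\al)=D/r$ its slope. For a second class $\be=(r',D';k'_1,\dots,k'_m)$ with the same $m$, define the integer
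\begin{equation}\label{form}
\pr\al\be=rr'+\tfrac12(rD'-r'D)-\tfrac12\sum_{1\le i\le m}\big(k_i(r'-k'_i)+k'_i(r-k_i)\big).
\end{equation}
In rank $N$ the condition $\pr\al\al=1$ is \eqref{Katz}.

\begin{defn}\label{D:exc}
Let $\al$ be a class with $\pr\al\al=1$. An \emph{obstruction} to $\al$ is a class $\be$ of smaller rank such that
\[
\pr\be\be=1,\qq\pr\al\be>0,\qq\pr\be\al>0.
\]
We call $\al$ \emph{exceptional} if it has no obstruction. We denote by $\Sigma_{N,d}$ the set of exceptional classes $(N,D;k_1,\dots,k_m)$, with any $m$, such that $D\in\{d,d+N\}$ and $N/2\ge k_1\ge\dots\ge k_m\ge1$.
\end{defn}

Only finitely many $\be$ have to be tested, since the two inequalities bound $D'$ from both sides. The set $\Sigma_{N,d}$ is finite, since \eqref{Katz} gives $m\le N+1$.

\begin{defn}
Let $\al=(r,D;k_1,\dots,k_m)$ be a class and $\xi\in E^m$. A \emph{chain} of class $\al$ at $\xi$ consists of a vector bundle $W$ of rank $r$ on $\PP$ and vector bundles
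\[
\pi^*W=\cE_0\subset\cE_1\subset\dots\subset\cE_m,\qq\cE_i/\cE_{i-1}\cong\C_{\xi_i}^{\,k_i},\qq\deg\cE_m=D,
\]
where $\C_{\xi_i}$ is the skyscraper sheaf of length one at $\xi_i$. The meromorphic sections of $W$ make up a form $U$ of $\cE_m$. The chain is \emph{simple} if $\cE_m$ is simple. If moreover $r=N$ and $D\equiv d\bmod N$, we call $K_{\cE_m,U}$ the \emph{$K$-matrix of the chain}.
\end{defn}

The points $\xi_i$ are allowed to coincide and to be half-periods.

\begin{thrm}\label{T:all}
For each $\al=(N,D;k_1,\dots,k_m)\in\Sigma_{N,d}$ and each $\xi\in E^m$ there is a simple chain of class $\al$ at $\xi$, unique up to isomorphism. Let $K_{\al,\xi}$ be its $K$-matrix. A nonzero meromorphic $\End(\C^N)$-valued function solves \eqref{RE} if and only if it is equivalent to one of the $K_{\al,\xi}$.
\end{thrm}

\begin{rmk}[{\it Small $N$}]
For $d=1$ see Theorem \ref{T:one}. In view of Lemma \ref{L:K-symm}~(ii), three cases with $N\le7$ remain. Definition \ref{D:exc} gives
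\begin{align*}
\Sigma_{5,2}&=\{(5,2;2,2,2,2),\ (5,7;2,2,1,1,1)\},\\
\Sigma_{7,2}&=\{(7,2;3,3,3,3),\ (7,9;3,3,3,1,1),\ (7,9;2,2,2,1,1,1)\},\\
\Sigma_{7,3}&=\{(7,10;3,3,3,3),\ (7,10;3,2,2,2,1),\ (7,10;3,3,1,1,1,1)\}.
\end{align*}
Obstructions of rank one do not suffice in general. For instance, $(7,3;3,3,3,1,1)$ is excluded only by $(2,1;1,1,1,0,0)$.
\end{rmk}

The proof of Theorem \ref{T:all} rests on five lemmas. The first three relate chains to solutions, and the last two decide when a simple chain exists.

\begin{lemma}\label{L:chain}
Let $\pr\al\al=1$. A simple chain of class $\al$ at $\xi$ satisfies $H^1(\cA(\cE_m,U))=0$, and any two such chains are isomorphic.
\end{lemma}

\begin{proof}
Given $\cE_{i-1}$, the bundle $\cE_i$ amounts to a $k_i$-dimensional subspace in the fibre of $\cE_{i-1}(\xi_i)$ at $\xi_i$. An endomorphism of $\cE_{i-1}$ preserves $\cE_i$ exactly when it preserves this subspace. So the subsheaf $\cA'\subset\sEnd W$ of endomorphisms preserving all $\cE_i$ has colength at most $\sum_ik_i(r-k_i)=r^2-1$, whence $\chi(\cA')\ge1$. As $\cE_m$ is simple, $H^0(\cA')=\C$, and so $H^1(\cA')=0$. Both $\cA(\cE_m,U)$ and $\sEnd W$ contain $\cA'$ with finite colength, so their $H^1$ vanishes too.

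It follows that the degrees of the line bundle summands of $W$ differ by at most one. Hence $W$ is determined by $\al$, and $\operatorname{Aut}W$ has dimension $r^2$. The chains of class $\al$ at $\xi$ with this $W$ form a tower of Grassmann bundles, which is irreducible of dimension $r^2-1$. The stabilizer of a simple chain in $\operatorname{Aut}W$ is $\C^\times$, so its orbit is open. An irreducible variety has at most one open orbit.
\end{proof}

\begin{lemma}\label{L:red}
Every nonzero solution is equivalent to the $K$-matrix of a simple chain whose class $(N,D;k_1,\dots,k_m)$ satisfies \eqref{Katz}, $D\in\{d,d+N\}$ and $N/2\ge k_1\ge\dots\ge k_m\ge1$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:H1} we may take the solution to be $K_{\cE,U}$, where $\cA=\cA(\cE,U)$ has $\chi(\cA)=1$.

\step{Step 1: The pair $(\cE,U)$ comes from a chain satisfying \eqref{Katz}.}

Let $W=U\cap\pi_*\cE$, a subbundle of $\pi_*\cE$ of rank $N$, and let $\cE_0=\pi^*W\subset\cE$. Near a point $\xi$ with local coordinate $z$, choose a frame $s_1,\dots,s_N$ of $\cE_0$ and integers $\la_a\ge0$ such that the sections $z^{-\la_a}s_a$ form a frame of $\cE$. The sheaves $\cE\cap\cE_0(j\xi)$, $j\ge0$, have successive quotients $\C_\xi^{\,k_{\xi,j}}$, where $k_{\xi,j}=\#\{a:\la_a\ge j\}$. Treating the points of the support of $\cE/\cE_0$ in turn, we obtain a chain from $\cE_0$ to $\cE$. The colength of $\cC=\sEnd\cE_0\cap\sEnd\cE$ in $\sEnd\cE_0$ at $\xi$ is
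\[
\sum_{a,b}\max(\la_a-\la_b,0)=\sum_{j\ge1}k_{\xi,j}(N-k_{\xi,j}).
\]
A section of $\cA$ preserves $W$, so $\cA=\sEnd W\cap\pi_*\cC$. We claim that
\begin{equation}\label{sum}
\sEnd W+\pi_*\cC=\pi_*\sEnd\cE_0 .
\end{equation}
Granting this, $\sEnd W/\cA\cong\pi_*(\sEnd\cE_0/\cC)$. Then $1=\chi(\cA)=N^2-\sum_{\xi,j}k_{\xi,j}(N-k_{\xi,j})$, which is \eqref{Katz}.

We check \eqref{sum} on the stalks at a point of $\PP$ with local ring $\cO$. There $\pi_*\cO_E=\cO\oplus\cO y$ for an odd function $y$, and $\pi_*\sEnd\cE_0=\End W\oplus y\End W$. Since $W$ is a subbundle, there is an $\cO$-linear projection $\varpi:\pi_*\cE\to W$. For $Z\in\End W$ put
\[
\widetilde Z(s)=Z\varpi(ys)+y\,Z\varpi(s),\qq s\in\pi_*\cE .
\]
As $y^2\in\cO$, the map $\widetilde Z$ commutes with $y$. It maps $\cE$ into $\cE_0$, so it lies in $\pi_*\cC$. Restricting it to $W$ shows that $\widetilde Z\in yZ+\End W$. This proves \eqref{sum}.

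\step{Step 2: Normalization of the class.}

Each of the following operations keeps $U$ and at most twists $\cE_m$ by a divisor. Hence it preserves the equivalence class of the $K$-matrix. Each also preserves \eqref{Katz}.

(a) The pairs $(\xi_i,k_i)$ and $(\xi_{i+1},k_{i+1})$ can be interchanged by changing $\cE_i$. This is clear if $\xi_i\ne\xi_{i+1}$. Otherwise let a local coordinate $z$ act on $Q=\cE_{i+1}/\cE_{i-1}$ with rank $n$. The possible middle terms correspond to the subspaces between $zQ$ and $\ker z$. Their dimensions fill the interval $[n,k_i+k_{i+1}-n]$, which contains $k_i$ and therefore $k_{i+1}$.

(b) The pair $(\xi_1,k_1)$ can be replaced by $(\si\xi_1,N-k_1)$. Near $x=\pi(\xi_1)$ write $W=W_1\oplus W_2$ so that $\cE_1=(\pi^*W_1)(\xi_1)\oplus\pi^*W_2$. Let $W'$ equal $W_1(x)\oplus W_2$ near $x$ and $W$ elsewhere. Since $\pi^*x=\xi_1+\si\xi_1$ as divisors, the required chain is $\pi^*W'\subset\cE_1(\si\xi_1)\subset\dots\subset\cE_m(\si\xi_1)$.

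(c) A step with $k_i=0$ can be deleted.

(d) Twisting $W$ by $\pm x$ and all $\cE_i$ by $\pm\pi^*x$, where $x\in\PP$, changes $D$ by $\pm2N$.

Operations (a), (b) and (c) bring the $k_i$ to the stated form, and (d) does the same for $D$.
\end{proof}

\begin{lemma}\label{L:theta}
Let $K$ be given by \eqref{KEU} for a chain at $\xi$ with $\cE_m=\cV_{D,c}$, and put $p(u)=\prod_i\theta(u+\xi_i)$. Then
\begin{equation}\label{Kper}
K(u+1)=gK(u)g,\qq K(u+\tau)=\ee\big(\tfrac{D\tau}N-2c\big)\,hK(u)h .
\end{equation}
Moreover $\wh K=pK$ is entire, and $\wh K(\ga/2)\in\C T_\ga$ for all $\ga\in\La$.
\end{lemma}

\begin{proof}
The equations \eqref{Kper} follow from \eqref{V}. Given $u_0\in\C$, choose the basis of $U$ to be a local frame of $W$ at $\pi(u_0)$. Since $\cE_0\subset\cE_m\subset\cE_0(\xi_1+\dots+\xi_m)$, both $\Psi(u)$ and $\Psi^\dagger(u)=p(-u)\Psi(u)^{-1}$ are holomorphic at $\pm u_0$. So $\wh K(u)=\Psi(u)\Psi^\dagger(-u)$ is holomorphic at $u_0$. If $u_0=\ga/2$, then $\Psi(u_0)\in\C^\times T_\ga\Psi(-u_0)$, and hence $\wh K(u_0)\in\C^\times p(u_0)T_\ga$.
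\end{proof}

We say that $\xi\in E^m$ is in \emph{general position} if the $2m$ points $\xi_i$, $\si\xi_i$ are distinct.

\begin{lemma}\label{L:exc}
Let $\pr\al\al=1$ and let $\xi$ be in general position. A simple chain of class $\al$ at $\xi$ exists if and only if $\al$ is exceptional.
\end{lemma}

\begin{proof}
A chain at $\xi$ is now the same as a parabolic bundle $M=(W;L_1,\dots,L_m)$, where $L_i$ is a $k_i$-dimensional subspace of the fibre of $W$ at $\pi(\xi_i)$. We write $\cE(M)=\cE_m$ and denote the class of $M$ by $[M]$. Note that $W=U\cap\pi_*\cE(M)$, so $M$ is determined by the pair $(\cE(M),U)$. Let $\sHom(M,M')$ be the sheaf of maps $W\to W'$ sending each $L_i$ into $L'_i$, or equivalently $\cE(M)$ into $\cE(M')$. Then $\sHom(M,M)=\cA(\cE(M),U)$. The colength of $\sHom(M,M')$ in $\sHom(W,W')$ is $\sum_ik_i(r'-k'_i)$, and $D=2\deg W+\sum_ik_i$. So the Riemann-Roch theorem gives
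\begin{equation}\label{RR}
\chi(\sHom(M,M'))=\pr{[M]}{[M']}.
\end{equation}
If a morphism $M\to M'$ is generically an isomorphism, then $\cE(M)\subset\cE(M')$. Hence $D\le D'$, with equality only for an isomorphism.

Subbundles and quotients of $W$ carry induced parabolic structures, and classes are additive. Stability will refer to the slope $\mu$, which corresponds to the parabolic weights $0$ and $\frac12$. We use the following standard facts \cite{Se,Yo}. Harder-Narasimhan and Jordan-H\"older filtrations exist. A stable parabolic bundle has only scalar endomorphisms. A nonzero morphism between stable ones either increases the slope or is an isomorphism. Extensions $0\to M'\to M''\to M\to0$ are classified by $H^1(\sHom(M,M'))$.

Finally, \eqref{form} can be rearranged as
\begin{equation}\label{id}
\frac{2\pr\al\be}{rr'}=\mu(\be)-\mu(\al)+\frac{\pr\al\al}{r^2}+\frac{\pr\be\be}{r'^2}-\sum_{1\le i\le m}\Big(\frac{k_i}r-\frac{k'_i}{r'}\Big)^2
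\end{equation}
for arbitrary classes. In particular $\pr\al\be\ge\pr\be\al$ whenever $\mu(\be)\ge\mu(\al)$.

\step{Step 1: A parabolic bundle $M$ of class $\al$ is stable if and only if $\cE(M)$ is simple.}

If $\cE=\cE(M)$ is simple, it is stable. Then $M$ is stable, since $\cE(M')\subset\cE$ for every subbundle $M'$ of $M$.

The converse is analogous to the restriction of an exceptional bundle to an anticanonical curve \cite{KO}. Let $M$ be stable and $\cA=\sHom(M,M)$. Then $H^0(\cA)=\C$, and $H^1(\cA)=0$ by \eqref{RR}. Consider the pairing on $\pi_*\sEnd\cE$ which sends $(X,X')$ to the image of $\tr(XX')$ in $\pi_*\cO_E/\cO_{\PP}\cong\cO_{\PP}(-2)$. It is perfect, because the trace pairing is perfect over $\cO_E$ and, locally, the coefficient of $y$ in a product is a perfect pairing on $\pi_*\cO_E=\cO\oplus\cO y$. The subbundle $\cA$ is isotropic of half the rank, so there is an exact sequence
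\[
0\to\cA\to\pi_*\sEnd\cE\to\cA^\vee(-2)\to0 .
\]
By Serre duality $H^0(\cA^\vee(-2))=0$. Hence $\End\cE=\C$.

\step{Step 2: If no parabolic bundle of class $\al$ is stable, then $\al$ has an obstruction.}

It suffices to find a stable parabolic bundle whose class $\be$ has rank $r'<r$ and satisfies $\pr\al\be>0$ and $\pr\be\al>0$. Indeed, \eqref{RR} then gives $\pr\be\be\le1$. Averaging \eqref{id} over both orders gives $\pr\be\be/r'^2\ge2/(rr')-1/r^2>0$.

Choose $t>\mu(\al)$ such that no fraction with denominator at most $r$ lies in $(\mu(\al),t]$. Put $\deg_t=\text{degree}-t\cdot\text{rank}$, and let $\nu(M)\ge0$ be the maximum of $\deg_t$ over all subbundles of $M$, including zero. On parabolic bundles of class $\al$ the values of $\nu$ lie in finitely many cosets of $\Z$. So we can choose $M$ of class $\al$ with $\nu(M)$ minimal.

Suppose first that $M$ is semistable. The classes $\be_j$ of its stable factors have smaller rank and slope $\mu(\al)$, and $\sum_j\pr{\be_j}\al=1$. For some $j$ we have $\pr{\be_j}\al=\pr\al{\be_j}>0$, as required.

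Otherwise the Harder-Narasimhan filtration gives an exact sequence $0\to M^+\to M\to M^-\to0$ with $M^\pm\ne0$, where the stable factors of $M^+$ have slope greater than $t$ and those of $M^-$ have slope at most $\mu(\al)$. Thus $\deg_t$ is negative on nonzero subbundles of $M^-$, and on subbundles of $M^+$ it attains its maximum only at $M^+$. Put $\al^\pm=[M^\pm]$. We claim that
\begin{equation}\label{pm}
\pr{\al^+}{\al^-}\ge0 ;
\end{equation}
compare \cite{Sc} for representations of quivers. If not, \eqref{RR} provides a nonsplit extension $0\to M^-\to M'\to M^+\to0$. For a subbundle $B$ of $M'$, let $B^-=B\cap M^-$ and let $B^+$ be the subbundle of $M^+$ generated by the image of $B$. The morphism $B/B^-\to B^+$ is generically an isomorphism, so
\[
\deg_tB\le\deg_tB^-+\deg_tB^+\le\deg_tM^+ .
\]
Equality throughout would force $B^-=0$ and $B\to M^+$ to be an isomorphism, which would split the extension. So $\nu(M')<\deg_tM^+\le\nu(M)$, contrary to the choice of $M$. This proves \eqref{pm}.

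Since $\mu(\al^-)<\mu(\al^+)$, it follows from \eqref{id} and \eqref{pm} that $\pr{\al^+}{\al^+}>0$ or $\pr{\al^-}{\al^-}>0$. In the first case $\pr{\al^+}\al>0$ by \eqref{pm}. Then the class $\be$ of some stable factor of $M^+$ satisfies $\pr\al\be\ge\pr\be\al>0$. In the second case $\pr\al{\al^-}>0$, and the class $\be$ of some stable factor of $M^-$ satisfies $\pr\be\al\ge\pr\al\be>0$.

\step{Step 3: If $M$ is stable of class $\al$, then $\al$ has no obstruction.}

Put
\[
\operatorname{dist}(\al,\be)=\Big(|\mu(\al)-\mu(\be)|+\sum_i\big(k_i/r-k'_i/r'\big)^2\Big)^{1/2}.
\]
This satisfies the triangle inequality, since $|\mu(\al)-\mu(\be)|^{1/2}$ and the Euclidean distance do. By \eqref{id} and the integrality of \eqref{form}, a class $\be$ with $\pr\be\be=1$ and $r'<r$ is an obstruction to $\al$ if and only if
\[
\operatorname{dist}(\al,\be)\le\frac1{r'}-\frac1r .
\]
Consequently an obstruction to an obstruction to $\al$ is again an obstruction to $\al$. Suppose that $\al$ has an obstruction, and take one, $\be$, of least rank. Then $\be$ is exceptional, so by Step 2 it is the class of a stable parabolic bundle $M'$. By \eqref{RR} there are nonzero morphisms $M\to M'$ and $M'\to M$. Hence $M\cong M'$, contradicting $r'<r$.
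\end{proof}

\begin{lemma}\label{L:xi}
Let $\al$ be a class of rank $N$ and degree $D\equiv d\bmod N$ with $\pr\al\al=1$. If a simple chain of class $\al$ exists at one point of $E^m$, then one exists at every point.
\end{lemma}

\begin{proof}
Let $\Omega\subset E^m$ be the set of points at which such a chain exists. The chains of class $\al$ with fixed $W$ and variable $\xi$ form a tower of Grassmann bundles over $E^m$, and simplicity is an open condition. So $\Omega$ is open. As $E^m$ is connected, it remains to show that $\Omega$ is closed.

Let $\xi^n\in\Omega$ converge to $\xi$, and choose convergent lifts to $\C^m$. Take simple chains $(\cE^n_i)$ at $\xi^n$ with $\cE^n_m=\cV_{D,c_n}$ and $c_n$ bounded. The descending sequences $\cV_{D,c}=\cE_m\supset\dots\supset\cE_0$ with quotients $\C_{\xi_i}^{\,k_i}$ form a tower of Grassmann bundles over the space of pairs $(c,\xi)$, and this tower carries a universal sequence of vector bundles. After passing to a subsequence, $c_n$ converges to some $c$ and $(\cE^n_i)$ converges to such a sequence $(\cE_i)$ over $(c,\xi)$. We must show that $\cE_0$ is a pullback from $\PP$.

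Let $K_n$, $p_n$ and $\wh K_n$ be as in Lemma \ref{L:theta}. The $K_n$ are solutions by Lemmas \ref{L:H1} and \ref{L:chain}. Let $a_n$ be the maximum of $\|\wh K_n\|$ on a fixed closed period parallelogram. By \eqref{Kper} the entire functions $\wh K_n/a_n$ are locally uniformly bounded. So along a subsequence they converge to a nonzero entire solution. By Lemma \ref{L:per} the limit of
\[
a_n^{-2}\,\wh K_n(u)\wh K_n(-u)=a_n^{-2}\,p_n(u)p_n(-u)\,I
\]
is nonzero. Hence $a_n$ has a finite positive limit. It follows that $K_n$ converges to a meromorphic function $K$, locally uniformly away from the zeros of $\lim p_n$. The limit satisfies \eqref{Kper} and $K(u)K(-u)=I$, so $s(u)\mapsto K(u)s(-u)$ is an involution of the space of meromorphic sections of $\cV_{D,c}$.

The map $s(u)\mapsto K_n(u)s(-u)$ is the natural lift of $\si$ to the pullback $\cE_0^n$. It is holomorphic on $\cE_0^n$ and acts as the identity on the fibres over the four fixed points of $\si$. Write these lifts as holomorphic matrices, using local frames of the universal bundle near any two points $\pm u_0$. The matrices converge uniformly on a small circle around $u_0$, and hence inside it by the maximum principle. So $K$ defines a holomorphic lift of $\si$ to $\cE_0$ which is the identity on the fibres over the fixed points. Near a fixed point, averaging a frame gives an invariant frame. Therefore $\cE_0=\pi^*W$, where $W$ is the sheaf of invariant sections.
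\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
Let $\al\in\Sigma_{N,d}$. A simple chain of class $\al$ exists at points in general position by Lemma \ref{L:exc}, and hence at every $\xi$ by Lemma \ref{L:xi}. It is unique by Lemma \ref{L:chain}.

($\Longleftarrow$) By Lemmas \ref{L:chain} and \ref{L:H1}~(ii), $K_{\al,\xi}$ is a solution. By Lemma \ref{L:K-symm} so is every equivalent function.

($\Longrightarrow$) A nonzero solution is equivalent to the $K$-matrix of a simple chain whose class $\al$ is as in Lemma \ref{L:red}. By Lemma \ref{L:xi} there is also a simple chain of class $\al$ at a point in general position. So $\al$ is exceptional by Lemma \ref{L:exc}, and $\al\in\Sigma_{N,d}$.
\end{proof}

Since $\eta$ plays no role in Theorem \ref{T:all}, we obtain the following from \eqref{KEU}.

\begin{crl}
The set of solutions does not depend on $\eta$. Every nonzero solution is generically invertible and can be rescaled so that $K(u)K(-u)=I$.
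\end{crl}

For the $N=3$ Cremmer-Gervais $R$-matrix, independence of the deformation parameter was observed in \cite{MY}. Invertibility fails for the $R$-matrix of $U_q(\wh{\mathfrak{sl}}_N)$, see \cite{RV}.

\subsection{The root of unity $e^{2\pi i/N}$}

For $d=1$ the classification can be stated without vector bundles. We need two kinds of theta functions. For $c\in\C$ let $\cT_c$ be the space of entire $\End(\C^N)$-valued functions $K$ with
\[
K(u+1)=gK(u)g,\qq K(u+\tau)=\ee(-4u-c)\,hK(u)h .
\]
Put $\Gamma=\{0,1,\tau,1+\tau\}$ and
\[
\cK_c=\{K\in\cT_c\,:\,K(\ga/2)\in\C T_\ga\text{ for all }\ga\in\Gamma\}.
\]
For $\zeta\in\C$ let $\Theta_\zeta(u)$ be the $N\times(N+1)$ matrix with columns
\begin{equation}\label{psi}
\sum_{n\in j+(N+1)\Z}\ee\Big(\frac{n^2\tau}{2N(N+1)}+\frac{n(u+\zeta)}N\Big)\,e_n,\qq0\le j\le N .
\end{equation}

\begin{thrm}\label{T:one}
Let $d=1$. A nonzero meromorphic $\End(\C^N)$-valued function solves \eqref{RE} if and only if it is equivalent to an element of $\cK_c$ for some $c\in\C$, or to
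\begin{equation}\label{Knew}
\Theta_\zeta(u)S\,\big(\Theta_\zeta(-u)S\big)^{-1}
\end{equation}
for some $\zeta\in\C$ and some constant $(N+1)\times N$ matrix $S$ of rank $N$. The inverse in \eqref{Knew} exists, as a meromorphic function, for all such $\zeta$ and $S$. For $N\le3$ the solutions \eqref{Knew} can be omitted.
\end{thrm}

The next lemma, which holds for every $d$, deals with the spaces $\cK_c$. Its last step is an argument by quasi-periodicity of the kind used in \cite[Prop.~3.2]{Qu}.

\begin{lemma}\label{L:KH}
For every $c\in\C$ the space $\cK_c$ has dimension $4$ and consists of solutions.
\end{lemma}

\begin{proof}
Expanding $K(u)J$ in the basis $T_\ga$ identifies $\cT_c$ with the space of sections of a sum of $N^2$ line bundles of degree $4$. So the $\cT_c$ form a vector bundle of rank $4N^2$ over $\C$. Consider the map
\[
\mathrm{ev}:\cT_c\to\End(\C^N)^{\oplus4},\qq K\mapsto(K(\ga/2))_{\ga\in\Gamma}.
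\]
Its kernel consists of the functions $\theta(2u)Z(u)J$, where $Z$ is as in Lemma \ref{L:Z} with $c-2\tau$ in place of $c$. If $Nc\notin\La$, then $\mathrm{ev}$ is bijective and $\dim\cK_c=4$.

If $Nc\in\La$, the kernel is spanned by some $K_0(u)=\theta(2u)z(u)T_\delta J$. For $K\in\cT_c$ the function $\tr(KK_0^{-1})$ is elliptic. By the residue theorem the image of $\mathrm{ev}$ is a hyperplane $\sum_\ga b_\ga\tr(K(\ga/2)JT_\delta^{-1})=0$ with all $b_\ga\ne0$. Choose $\ga\in\Gamma$ with $\ga-\delta=2\epsilon$, where $\epsilon\in\La$. Then $T_\delta^{-1}T_\ga J$ is a nonzero multiple of $T_\epsilon JT_\epsilon^{-1}$, whose trace is $\tr J\ne0$. So the hyperplane does not contain $\bigoplus_\ga\C T_\ga$, and $\dim\cK_c=1+3=4$. Thus the $\cK_c$ form a subbundle. By continuity we may assume from now on that $Nc\notin\La$.

Let $K\in\cK_c$. Then $K(u)K(-u)/\theta(2u)^2$ is automorphic. At $u=\ga/2+w$ the product $K(u)K(-u)$ is a holomorphic scalar multiple of $G(w)G(-w)$, where $G(w)=K(\ga/2+w)T_\ga^{-1}$. As $G(0)$ is scalar, $G(w)G(-w)$ is scalar modulo $w^2$. So the traceless part of $K(u)K(-u)/\theta(2u)^2$ is entire, and it vanishes by Lemma \ref{L:Z}. Hence $K(u)K(-u)=\rho(u)I$, and taking the trace shows that $\rho$ is even.

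Now let $X=X_{u,Y}$ and $\Delta(v)=X(v)K(v)-K(v)X(-v)$. By \eqref{res} and the previous paragraph, $\Delta$ has no pole at $v=\pm u$. It satisfies the same functional equations as $K$, so $\Delta\in\cT_c$. Since $X(\ga/2)T_\ga=T_\ga X(-\ga/2)$, we have $\mathrm{ev}(\Delta)=0$. Thus $\Delta=0$, and Lemma \ref{L:sep} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:one}]
We start with the holomorphic sections of $\cV_{N+1,c}$. The first equation in \eqref{V} means that $s(u)=\sum_{n\in\Z}s_n\,\ee(nu/N)\,e_n$ with $s_n\in\C$. The second one becomes $s_{n+N+1}=\ee(n\tau/N+c)s_n$. Therefore the vectors \eqref{psi} with $\zeta=\frac{Nc}{N+1}-\frac\tau2$ are a basis of $H^0(\cV_{N+1,c})$.

($\Longleftarrow$) By Lemma \ref{L:KH} we only need to consider \eqref{Knew}. The columns of $\Psi=\Theta_\zeta S$ are $N$ linearly independent sections of $\cV_{N+1,c}$. Suppose that they generate a subsheaf of rank less than $N$. By stability, an indecomposable summand of rank $r$ of this subsheaf has degree less than $r(N+1)/N$, hence at most $r$. So the summand has at most $r$ independent sections, and the subsheaf has fewer than $N$. This is a contradiction.

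Thus $\det\Psi\ne0$, and $\Psi$ embeds $\pi^*\cO_{\PP}^{\,N}$ in $\cV_{N+1,c}$ with colength $N+1$. A composition series of the quotient gives a simple chain of class $(N,N+1;1,\dots,1)$ with $m=N+1$. This class satisfies \eqref{Katz}, so \eqref{Knew} is a solution by Lemmas \ref{L:chain} and \ref{L:H1}~(ii).

($\Longrightarrow$) By Theorem \ref{T:all} it suffices to consider $K_{\al,\xi}$ with $\al=(N,D;k_1,\dots,k_m)\in\Sigma_{N,1}$. Put $|k|=\sum_ik_i$.

\step{Step 1: We have $|k|\ge N-1+2k_1$. If $D=1$, then $|k|\ge2N-1$.}

If $D=1$, take $\be=(1,0;0,\dots,0)$, so that $2\pr\al\be=2N-1-|k|$. If $D=N+1$, take $\be=(1,1;1,0,\dots,0)$, so that $2\pr\al\be=N-1+2k_1-|k|$. In both cases $\pr\be\be=1$ and $\pr\be\al=\pr\al\be+1$. As $\be$ is not an obstruction, $\pr\al\be\le0$. The claim follows, because $2k_1\le N$.

\step{Step 2: Either $m\le4$, or $N\ge4$ and $\al=(N,N+1;1,\dots,1)$ with $m=N+1$.}

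If $k_1=1$, then $m=|k|=N+1$ by \eqref{Katz}. For $N\le3$ this gives $m\le4$, and for $N\ge4$ Step 1 excludes $D=1$. Now let $k_1\ge2$. By \eqref{Katz} and Step 1,
\[
N^2-1\ge(N-k_1)\,|k|\ge(N-k_1)(N-1+2k_1)=N^2-1+(k_1-1)(N-1-2k_1).
\]
So $2k_1$ equals $N-1$ or $N$. If $2k_1=N-1$, then equality holds throughout, all $k_i$ are equal, and $m=4$. If $2k_1=N$, then $N\ge4$, $|k|\ge2N-1$ and
\[
\sum_{1\le i\le m}k_i(N-2k_i)=2N^2-2-N|k|\le N-2 .
\]
The sum is not divisible by $N$, so some $k_i$ is less than $N/2$. Each such $k_i$ contributes at least $N-2$. Hence there is exactly one of them and $|k|=2N-1$. This again gives $m=4$.

\step{Step 3: The $K$-matrices.}

If $m\le4$, Lemma \ref{L:theta} shows that $\theta(u)^{4-m}p(u)K_{\al,\xi}(u)$ lies in some $\cK_c$. In the remaining case $\deg W=0$. We saw in the proof of Lemma \ref{L:chain} that the degrees of the summands of $W$ differ by at most one, so $W=\cO_{\PP}^{\,N}$. Therefore $U$ has a basis of holomorphic sections of some $\cV_{N+1,c}$, and $K_{\al,\xi}$ has the form \eqref{Knew}.
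\end{proof}

\begin{rmk}[{\it The Komori-Hikami solution}]
If $Nc\notin\La$, then by Lemma \ref{L:R}~(i) the elements of $\cK_c$ are the functions
\[
\theta(2u)\sum_{\ga\in\Gamma}\nu_\ga\,\tr_2\!\big(R^{\,c-2\tau}(u-\tfrac\ga2)\,(T_\ga J)_2\big)\,J,\qq\nu_\ga\in\C,
\]
where $\tr_2$ is the trace over the second factor. Up to normalization and conventions, this is the solution of \cite{KH} in the form given in \cite{MMZ}. The spaces $\cK_c$ with $Nc\in\La$ consist of its limits.
\end{rmk}

\begin{rmk}[{\it Number of parameters}]
Call a point of $E$ singular for a nonzero solution $K$ if no rescaling of $K$ is holomorphic and invertible there. Equivalent solutions have the same singular points. Let $\al\in\Sigma_{N,d}$, let $\xi$ be in general position, and choose $\Psi$ as in the proof of Lemma \ref{L:theta}. Then $\Psi(u_0)$ has rank $N-k_i$ if $u_0=\xi_i$, and is invertible if $u_0$ is none of the $\xi_i$. So the singular points of $K_{\al,\xi}$ are exactly the $2m$ points $\pm\xi_i$, and all $m$ parameters are essential. In particular, a general solution \eqref{Knew} has $2N+2$ singular points. A nonzero element of $\cK_c$ has at most eight, since its function $\rho$ has eight zeros on $E$. For $N\ge4$ the family \eqref{Knew} therefore cannot be omitted from Theorem \ref{T:one}.
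\end{rmk}

\begin{rmk}[{\it Regularity}]
If no $\xi_i$ is the origin of $E$, then $\Psi$ can be chosen holomorphic and invertible at $0$, so that $K_{\al,\xi}(0)=I$. This is the condition under which the construction of \cite{Sk} produces an open spin chain Hamiltonian with a boundary term proportional to $K'(0)$.
\end{rmk}

\end{document}
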